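\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{note}{Note}
\newtheorem*{claim}{Claim}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hatvar}{\hat{\varphi}}
\newcommand{\brvar}{\breve{\varphi}}
\newcommand{\sigmn}{\Sigma^{(n)}}
\newcommand{\img}{\sqrt{-1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
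\DeclareMathOperator{\Hom}{Hom}

\title{A criterion for the rigidity of elliptic genera of multi-fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper determines exactly when the conclusion of Hattori's vanishing
theorems \cite{Hat1} holds.

The elliptic genus of level $N$ of an almost complex $S^1$-manifold is
rigid as soon as $N$ divides the first Chern class. This prediction of
Witten was established in the work of Taubes \cite{T}, Bott--Taubes
\cite{BT} and Hirzebruch \cite{Hir}; see also Liu \cite{L}. Hattori and
Masuda \cite{HM2} carried the theory over to multi-fans, which are the
combinatorial data of torus orbifolds and include the fans of
$\Q$-factorial toric varieties. Hattori \cite{Hat1} then obtained three
theorems for a complete simplicial multi-fan. The orbifold elliptic genus
of level $N$ vanishes if $c_1$ is $T$-Cartier divisible by $N$. A modified
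genus vanishes if $c_1$ is divisible by $N$ and $N$ is prime to the orders
of the isotropy groups. The two-variable orbifold genus vanishes if $c_1=0$.
He later extended his theorems to multi-fans with a $\Q$-divisor
\cite{Hat2}, and Waelder \cite{Wae1,Wae2} proved vanishing for toric
Calabi--Yau pairs. Consequences for Betti numbers were drawn in
\cite{BCSS}, and rigidity for some non-spin manifolds was studied in
\cite{Wie}. As far as we know, only sufficient conditions for the rigidity
of the genera of multi-fans have been given.

We give a condition which is necessary and sufficient, and which applies
to all of these genera (Theorem \ref{theo:main}). For a non-singular
multi-fan in a lattice $L$ it reads as follows. Let $u_i^I$ be the weights
at a maximal cone $I$, let $u^I$ be their sum and let $w(I)$ be the
multiplicity of $I$. Then the genus of level $N$ is rigid, and in that case
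zero, if and only if
\[
 \sum_{I:\ u^I\in\bar u}\frac{w(I)}{\prod_{i\in I}u_i^I}=0
 \qquad\text{for every class }\bar u\in L^*/NL^* .
\]
If $N$ divides $c_1$, only one class occurs, and the equation is the
localization formula for the integral of $1$. Hattori's three theorems are
all of this one-class kind. The criterion yields vanishing under a weaker,
relative divisibility hypothesis (Theorem \ref{theo:relative}). It also
shows that rigidity at a parameter $\sigma$ forces vanishing at all
non-integral multiples of $\sigma$ (Theorem \ref{theo:ages}).

For toric varieties we obtain geometric converses (Theorems
\ref{theo:linear} and \ref{theo:converse}). Suppose for instance that $X$
is complete, $\Q$-factorial and Gorenstein of dimension $n\leq 2N-2$. Then
its orbifold elliptic genus of level $N$ is rigid if and only if some circle
in the torus fixes pointwise every invariant curve $C$ with
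$K_X\cdot C\not\equiv0\bmod N$. For every $N\geq2$ this fails in dimension
$2N-1$. As an application we find all complete $\Q$-factorial toric
varieties whose genus is rigid at $\sigma=1/(n+1)$ or at $\sigma=1/n$. The
classifications in \cite{HM2,Hat1,Fuj} assume divisibility of $K_X$ instead.

Modular transformations are not used. We split the genus according to its
behaviour under lattice translations, which is a torus version of the
\emph{type} of a circle action \cite{Hir}. Each piece is expanded by a local
form of the character formula of Borisov--Libgober \cite{BL} and
Hattori--Masuda \cite{HM2}; see also \cite{BG}. The question then becomes
one about cones modulo cones containing lines. The polyhedral facts we need
are known in substance \cite{Var,Law,BV,ABR}, and their relation to the
Steinberg module is explained in \cite[Appendix A]{CRR}. Related products
of elliptic functions occur in the cocycles of \cite{BCG}.

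Section 2 contains the notation for multi-fans and proofs of the polyhedral
facts. In Section 3 we introduce the genera, state the main theorems and
give examples. The theorems are proved in Section 4 and applied to toric
varieties in Section 5.

\section{Multi-fans and conical chains}

Let $L$ be a lattice of rank $n\geq1$ with dual $L^*$. We put
$L_\R=L\otimes\R$, $L_\C=L\otimes\C$, $T=L_\R/L$ and
$\ee(x)=e^{2\pi\img x}$.

We use simplicial multi-fans $\Delta$ with edge vectors $\V=\{v_i\}$ as in
\cite{HM1,HM2}. The data are a finite simplicial complex $\Sigma$, a vector
$v_i\in L$ for each vertex $i$, and an integer $w(I)$ for each $I\in\sigmn$.
Here $\Sigma^{(k)}$ is the set of simplices with $k$ vertices. For
$J\in\Sigma$ the vectors $\{v_i\}_{i\in J}$ are linearly independent and
generate a cone $C(J)$. They need not be primitive. An element $J$ of
$\Sigma^{(n-1)}$ will be called a \emph{wall}. The multi-fan is
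\emph{complete} if, for every wall $J$, the weights of the cones
$C(I)\supset C(J)$ with $I\supset J$ have the same sum on the two sides of
$C(J)$. An ordinary complete simplicial fan is a complete multi-fan with
$w=1$.

For $I\in\sigmn$ let $L_{I,\V}$ be the lattice with basis $\{v_i\}_{i\in I}$
and let $\{u_i^I\}$ be the dual basis. Put $H_I=L/L_{I,\V}$ and
$u^I=\sum_{i\in I}u_i^I$. A vector $v\in L_\R$ is \emph{generic} if no
$\pair{u_i^I}{v}$ is zero. For such a vector we put
\[
 \Pi_I^v=\left\{p\in L\ \middle|\
 \begin{array}{ll}
 0\leq\pair{u_i^I}{p}<1&\text{if }\pair{u_i^I}{v}>0\\
 0<\pair{u_i^I}{p}\leq1&\text{if }\pair{u_i^I}{v}<0
 \end{array}\right\}.
\]
This is a set of representatives of $H_I$. On $G=\Hom(L,\C^*)$ we consider
the rational function
\[
 S_I^v(x)=\frac{\sum_{p\in\Pi_I^v}x(p)}{\prod_{i\in I}(1-x(v_i))}.
\]

A \emph{chain} on a real vector space $U$ is a locally constant complex
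function on the complement of finitely many linear hyperplanes. Two chains
are identified if they agree outside finitely many hyperplanes. A chain on
the zero space is a number. The indicator function of a polyhedral cone $C$
spanning $U$ is a chain $[C]$, and that of a half-space is written $[u>0]$.
For a hyperplane $W\subset U$ and a vector $b\in U\setminus W$, the
\emph{jump} of $c$ across $W$ is the chain on $W$ given by
\[
 \partial_Wc\,(p)=\lim_{s\to+0}\bigl(c(p+sb)-c(p-sb)\bigr).
\]
Only its sign depends on $b$. We use the following elementary facts; for the
first two, follow $c$ along generic segments.
\begin{itemize}
\item If $\partial_Wc=0$ for all $W$ outside a finite set of hyperplanes,
then $c$ is constant on the chambers of that set.
\item The chain $c$ is invariant under translations by a subspace $V$ if and
only if $\partial_Wc=0$ for all $W\not\supset V$. Its remaining jumps are
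then $V$-invariant too.
\item For a simplicial cone $C$ we have $\partial_W[C]=\pm[C']$ if a facet
$C'$ spans $W$, and $\partial_W[C]=0$ otherwise.
\end{itemize}

Let $b=(b_1,\dots,b_k)$ be a basis of $U$ and let $U_j$ be the span of
$b_1,\dots,b_j$. We define the number
$\delta_b(c)=\partial_{U_0}\cdots\partial_{U_{k-1}}c$, where the jump across
$U_{j-1}\subset U_j$ is taken in the direction $b_j$. We call $c$
\emph{degenerate} if $\delta_b(c)=0$ for every basis $b$. Degenerate chains
form a vector space, and their jumps are degenerate. A chain invariant under
a line is degenerate, by the second fact above. On the zero space only $0$
is degenerate.

In the next two lemmas the $a_I$ are arbitrary complex numbers and
$c=\sum_{I\in\sigmn}a_I[C(I)]$. Completeness is not assumed.

\begin{lemm}\label{lemm:residue}
If the rational function $\sum_Ia_I/(|H_I|\prod_{i\in I}u_i^I)$ on $L_\C$
is zero, then $c$ is degenerate.
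\end{lemm}

\begin{proof}
Fix a basis $b$ of $L_\R$. By definition
\[
 \delta_b(c)=\sum_{\ep\in\{\pm1\}^n}\ep_1\cdots\ep_n\,
 c(\ep_1s_1b_1+\dots+\ep_ns_nb_n),\qquad s_1\gg\dots\gg s_n>0 .
\]
For $i\in I$ let $j(i)$ be the least $j$ with $\pair{u_i^I}{b_j}\neq0$, and
put $\beta_i=\pair{u_i^I}{b_{j(i)}}$. At the point above, $u_i^I$ has the
sign of $\ep_{j(i)}\beta_i$. Hence $\delta_b[C(I)]$ is the sign of
$\prod_i\beta_i$ if $i\mapsto j(i)$ is a bijection onto $\{1,\dots,n\}$, and
is zero otherwise.

Put $z(s)=\sum_js^jb_j$, so that $\pair{u_i^I}{z(s)}\sim\beta_is^{j(i)}$ as
$s\to0$. The $u_i^I$ are independent, so at most $n-k$ of the numbers $j(i)$
exceed $k$. Thus $\sum_ij(i)\leq n(n+1)/2$, with equality exactly when $j$
is a bijection. In that case the matrix $(\pair{u_i^I}{b_j})$ is triangular
up to order. Therefore $|\prod_i\beta_i|=D/|H_I|$, where $D$ is the absolute
value of the determinant of $b$ with respect to $L$. In all cases
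\[
 \lim_{s\to0}\frac{s^{n(n+1)/2}}{|H_I|\prod_i\pair{u_i^I}{z(s)}}
 =\frac{\delta_b[C(I)]}{D}.
\]
Multiplying by $a_I$ and summing gives $\delta_b(c)=0$.
\end{proof}

\begin{lemm}\label{lemm:flip}
If $c$ is degenerate, then it is a linear combination of indicator functions
of cones containing lines, and $\sum_Ia_IS_I^v=0$ for every generic $v$.
\end{lemm}

\begin{proof}
We flip cones in the manner of \cite{Var,Law}. Take a linear form $\ell$
which vanishes at no $v_i$, and let $\ep_i$ be the sign of $\ell(v_i)$. Let
$C'(I)$ be the cone generated by $\{\ep_iv_i\}_{i\in I}$, and put
$\ep_I=\prod_{i\in I}\ep_i$ and $c'=\sum_Ia_I\ep_I[C'(I)]$. We have
\[
 \ep_I[C'(I)]=\prod_{\ep_i=1}[u_i^I>0]\prod_{\ep_i=-1}\bigl([u_i^I>0]-1\bigr).
\]
So $c-c'$ is a combination of products of fewer than $n$ factors
$[u_i^I>0]$, that is, of cones containing lines. In particular $c'$ is
degenerate.

We show that $c'=0$. It vanishes outside the cone $P$ generated by all the
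$\ep_iv_i$, and $P$ contains no line. A non-zero chain on a non-zero
subspace which vanishes outside $P$ is not constant. It therefore has a
non-zero jump, which again vanishes outside $P$. If $c'$ were non-zero,
$n$ such steps would give $\delta_b(c')\neq0$ for some $b$. This proves
$c'=0$ and the first assertion.

Now expand $S_I^v(x)$ on the non-empty open set where $|x(\ep_iv_i)|<1$ for
all $i$. For $\ep_i=-1$ we use
$(1-x(v_i))^{-1}=-\sum_{k\geq1}x(-kv_i)$. The result is $\ep_I\sum x(p)$,
summed over those $p\in L$ for which $p+sv\in C'(I)$ for small $s>0$. The
points $p+sv$ are generic, so the coefficient of $x(p)$ in
$\sum_Ia_IS_I^v(x)$ is $c'(p+sv)=0$.
\end{proof}

\section{Elliptic genera of multi-fans}

For $\Im\tau>0$ put $q=\ee(\tau)$. For $\zeta\in\C^*\setminus q^\Z$ and
$t=\ee(y)$ we use the Kronecker function
\[
 F(y,\zeta)=\frac{1-\zeta t}{(1-\zeta)(1-t)}\prod_{k=1}^\infty
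 \frac{(1-q^k)^2(1-\zeta tq^k)(1-\zeta^{-1}t^{-1}q^k)}
 {(1-\zeta q^k)(1-\zeta^{-1}q^k)(1-tq^k)(1-t^{-1}q^k)} .
\]
It is the function $\phi_{st}$ of \cite{Hat2}. It differs from the function
$\phi$ of \cite{Hat1} by a non-zero factor independent of $y$. Its poles are
simple and lie at $\Z+\Z\tau$, and $F\sim-1/(2\pi\img y)$ at $y=0$. We have
$F(y+1,\zeta)=F(y,\zeta)$ and $F(y+\tau,\zeta)=\zeta^{-1}F(y,\zeta)$.
Kronecker's classical expansion (see \cite{Wei}) is
\begin{equation}\label{eq:kronecker}
 F(y,\zeta)=\sum_{k\in\Z}\frac{\ee(ky)}{1-\zeta q^k}
 \qquad(0<\Im y<\Im\tau).
\end{equation}

Let $I\in\sigmn$, and let $g\in G$ satisfy $g(v_i)\notin q^\Z$ for $i\in I$.
We define a meromorphic function of $z\in L_\C$ by
\[
 E_{I,g}(z)=\frac1{|H_I|}\sum_{p,p'}g(p)\prod_{i\in I}
 F\bigl(\pair{u_i^I}{-z+\tau p-p'},\,g(v_i)\bigr).
\]
Here $p$ and $p'$ each run over representatives of $H_I$ in $L$. By the
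periodicity of $F$, their choice does not matter.

A \emph{weight system} is a family $a=(a_{I,g})$ of complex numbers, indexed
by $\sigmn\times G$ and almost all zero, such that $g(v_i)\neq1$ whenever
$a_{I,g}\neq0$ and $i\in I$. We call $\tau$ \emph{admissible} if none of
these numbers $g(v_i)$ lies in $q^\Z$. This holds for large $\Im\tau$. We put
\[
 E_a=\sum_{I,g}a_{I,g}E_{I,g},\qquad c_g=\sum_Ia_{I,g}[C(I)]\quad(g\in G).
\]
A choice of one character $g_I$ for each $I$ gives a weight system, with
$a_{I,g_I}=w(I)$ and all other entries zero.

Let $\sigma\in\C\setminus\Z$ and $\zeta=\ee(\sigma)$. For
$u\in L^*\otimes\C$ we write $\ee(u)$ for the character
$p\mapsto\ee(\pair up)$. Up to non-zero factors independent of $z$, the
equivariant genera of \cite{HM2,Hat1,Hat2} are the following functions $E_a$.
\begin{itemize}
\item The \emph{orbifold elliptic genus} $\hatvar(\Delta,\V)$ is given by
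$g_I=\ee(\sigma u^I)$. It is of \emph{level} $N$ if $\sigma=k/N$ with
$0<k<N$.
\item The \emph{modified genus} $\brvar(\Delta,\V)$ of level $N$ is defined
when $N$ is prime to all $|H_I|$. Here $g_I$ is the unique character with
$g_I^N=1$ and $g_I(v_i)=\zeta$ for $i\in I$.
\item The genus $\hatvar_{st}(\Delta,\V,\xi)$, for a $\Q$-divisor $\xi$ with
coefficients $d_i$, is given by $g_I=\ee(\sigma\sum_{i\in I}d_iu_i^I)$.
\item The ordinary \emph{elliptic genus} $\varphi(\Delta,\V)$ has
$a_{I,g}=w(I)/|H_I|$ for each of the $|H_I|$ characters with $g(v_i)=\zeta$
for all $i\in I$. Averaging over these characters removes the terms with
$p\notin L_{I,\V}$.
\end{itemize}

\begin{theo}\label{theo:main}
For a weight system $a$ on a simplicial multi-fan the following conditions
are equivalent.
\begin{enumerate}
\item $E_a$ is independent of $z$ for one admissible $\tau$.
\item $E_a$ vanishes identically for every admissible $\tau$.
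\item For every $g\in G$,
\[ \sum_{I\in\sigmn}\frac{a_{I,g}}{|H_I|\prod_{i\in I}u_i^I}=0 . \]
\item Every $c_g$ is degenerate, or equivalently, is a linear combination of
indicator functions of cones containing lines.
\end{enumerate}
\end{theo}

When these conditions hold we say that the genus is \emph{rigid}, or rigid
\emph{at $\sigma$} if the parameter has to be named.

\begin{note}
The theorem may be applied to the disjoint union of two multi-fans in $L$,
with the weights of the second one negated. Hence the rational functions in
(iii) determine the equivariant genus and are determined by it.
\end{note}

\begin{theo}\label{theo:relative}
Let $\Delta$ be complete, and let $a$ be given by characters $g_I$. Suppose
that there is a vector $l\neq0$ in $L_\R$ with the following property:
$g_I=g_{I'}$ whenever $I$ and $I'$ contain a wall $J$ such that $l$ is not
in the span of $C(J)$. Then $E_a=0$.
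\end{theo}

\begin{rema}
In Theorems 3.2--3.4 of \cite{Hat1} all the $g_I$ coincide. Indeed, there is
in each case a $u\in L^*$ with $g_I=\ee(\sigma u)$ for all $I$. For $\brvar$
this is because $\pair u{v_i}\equiv1\bmod N$ for all $i$. For $\hatvar$ it is
because $u^I-u\in NL^*$, or $u^I=u$. The $g_I$ also coincide for
$\hatvar_{st}$ when $\sigma\xi$ differs from an integral $T$-Cartier divisor
by an element of $L^*\otimes\C$.
\end{rema}

From here on we consider $\hatvar$, so that $g_I=\ee(\sigma u^I)$. The number
$\pair{u^I}p\in[0,n]$ will be called the \emph{age} of $p\in\Pi_I^v$. For
$g\in G$ and generic $v$ let $\nu_g^v$ be the finitely supported measure on
$\C^*$ obtained by placing a mass $w(I)$ at $\ee(\sigma\pair{u^I}p)$, for each
$I$ with $g_I=g$ and each $p\in\Pi_I^v$.

\begin{theo}\label{theo:ages}
The genus $\hatvar(\Delta,\V)$ is rigid at $\sigma$ if and only if all the
measures $\nu_g^v$ are invariant under multiplication by $\zeta$. If it is
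rigid at $\sigma$, it vanishes at $k\sigma$ for every integer $k$ with
$k\sigma\notin\Z$.
\end{theo}

Suppose that $\Delta$ is non-singular and $\sigma=1/N$. The only age of $I$
is then the number of $i\in I$ with $\pair{u_i^I}v<0$. So rigidity means
that these indices, counted with the weights $w(I)$, are equidistributed
modulo $N$ within each class of $u^I$ in $L^*/NL^*$.

The orbifold $T_y$-genus $\hat T_y$ is the constant term in $q$ of
$\zeta^{n/2}\hatvar$, with $\zeta=-y$. It is a polynomial in $y$ if $\Delta$
is complete and all $u^I$ lie in $L^*$ \cite[Section 3]{Hat1}. Theorem
\ref{theo:ages} therefore removes the divisibility hypothesis from
\cite[Proposition 3.6]{Hat1}.

\begin{coro}
Let $\Delta$ be complete with all $u^I\in L^*$. If $\hatvar(\Delta,\V)$ is
rigid at one $\sigma=k/N$ with $k$ prime to $N>1$, then
$\hat T_y(\Delta,\V)$ is divisible by $\sum_{j=0}^{N-1}(-y)^j$.
\end{coro}

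Now let $\Delta$ be an \emph{ordinary} complete simplicial fan, with
arbitrary $\V$. Let $\psi$ be the function on $L_\R$ equal to $u^I$ on
$C(I)$. For a wall $J=I\cap I'$ put $d_J=\pair{u^I-u^{I'}}{e_J}$, where
$e_J\in L$ lies on the side of $C(I)$ and generates $L$ modulo the span of
$C(J)$. Then $g_I=g_{I'}$ if and only if $\sigma d_J\in\Z$. We call a
hyperplane \emph{critical} if it is spanned by some $C(J)$ with
$\sigma d_J\notin\Z$. Equivalently, some $c_g$ has a non-zero jump across it.

A non-zero subspace $V\subset L_\R$ will be called \emph{$\sigma$-linear} if
it is a union of cones of $\Delta$ and $p\mapsto\ee(\sigma\psi(p))$ is a
character of $V\cap L$. The intersection of two such subspaces is zero or
$\sigma$-linear.

\begin{theo}\label{theo:linear}
Let $\Delta$ be an ordinary complete simplicial fan such that
$\hatvar(\Delta,\V)$ is rigid at $\sigma$. Then a $\sigma$-linear subspace
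exists, and every critical hyperplane contains one.

In particular, if no subspace other than $0$ and $L_\R$ is a union of cones
of $\Delta$, then $\hatvar(\Delta,\V)$ is rigid at $\sigma$ if and only if
$\sigma d_J\in\Z$ for all walls $J$.
\end{theo}

\begin{theo}\label{theo:converse}
Let $\Delta$ be an ordinary complete simplicial fan of dimension $n$, and let
$0<\sigma\leq2/(n+2)$. The following conditions are equivalent.
\begin{enumerate}
\item $\hatvar(\Delta,\V)$ is rigid at $\sigma$.
\item Some non-zero vector lies in all critical hyperplanes.
\item Some $\sigma$-linear subspace lies in all critical hyperplanes.
\end{enumerate}
\end{theo}

For $\sigma=1/N$ the hypothesis is $n\leq2N-2$. The second example below
shows that this bound is sharp for every $N$.

\begin{exam}
Take the complete fan in $\Z^2$ with edge vectors $(1,0)$, $(0,1)$ and
$(-1,-b)$, where $b>0$. The forms $u^I$ are $(1,1)$, $(-1-b,1)$ and
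$(1,-2/b)$. No line is a union of cones. By Theorem \ref{theo:linear},
$\hatvar$ is rigid exactly when $\sigma(b+2)/b\in\Z$. This agrees with the
factor $1-\zeta^{(b+2)/b}$ in \cite[Example 1]{Hat1}.
\end{exam}

\begin{exam}\label{exam:sharp}
Let $m=N-1\geq1$, $n=2m+1$ and $\sigma=1/N$. Take a basis
$a_1,\dots,a_m,b_1,\dots,b_m,e$ of $L$, with dual basis
$\alpha_j,\beta_j,\eta$. The fan of $\Proj^m\times\Proj^m\times\Proj^1$ has
edge vectors $a_j$, $-\sum a_j$, $b_j$, $-\sum b_j$ and $\pm e$. All its
forms $u^I$ are congruent to $u_0=\sum\alpha_j+\sum\beta_j+\eta$ modulo
$NL^*$. Let $\Delta$ be obtained by star subdivision of the two cones
generated by $b_1,\dots,b_m,e$ and by $a_1,\dots,a_m,-e$. It is the fan of
the blow-up along two disjoint copies of $\Proj^m$, so it is non-singular
and projective.

In the half-space $\eta\geq0$, the fan $\Delta$ is a product with the fan of
the first factor $\Proj^m$. So $c_g\cdot[\eta>0]$ is invariant under the span
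of the $a_j$. In the same way $c_g\cdot[-\eta>0]$ is invariant under the span
of the $b_j$. Hence $c_g$ is degenerate, and the genus vanishes by Theorem
\ref{theo:main}.

Consider the maximal cones containing the new vector $\sum b_j+e$. Those in
which it replaces $b_j$ have $u^I\equiv u_0-m\beta_j$, and those in which it
replaces $e$ have $u^I\equiv u_0-m\eta$. As $m\equiv-1\bmod N$, the
hyperplanes $\beta_j=0$ and $\beta_j=\eta$ are critical. By symmetry so are
the hyperplanes $\alpha_j=0$. These hyperplanes meet only in $0$, so
condition (ii) of Theorem \ref{theo:converse} fails.
\end{exam}

\section{Proofs of main theorems}

For $m\in L^*$ we write $q^m$ for the character $\ee(\tau m)$.

\begin{lemm}\label{lemm:fourier}
Let $v$ be generic. For small $s>0$ and for $z$ near $-\img sv$,
\[
 E_{I,g}(z)=\sum_{m\in L^*}S_I^v(gq^m)\,\ee(-\pair mz).
\]
\end{lemm}

\begin{proof}
Let $p$ run over $\Pi_I^v$ in the definition of $E_{I,g}$. At $z=-\img sv$
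the first argument of the $i$-th factor has imaginary part
$s\pair{u_i^I}v+\pair{u_i^I}p\,\Im\tau$. By the definition of $\Pi_I^v$, this
lies strictly between $0$ and $\Im\tau$ for small $s>0$. So
\eqref{eq:kronecker} applies near this point, and
\[
 E_{I,g}(z)=\frac1{|H_I|}\sum_{p,p'}g(p)\sum_{m\in L_{I,\V}^*}
 \frac{\ee(\pair m{-z+\tau p-p'})}
 {\prod_{i\in I}\bigl(1-g(v_i)q^{\pair m{v_i}}\bigr)}
\]
with absolute convergence. The average over $p'$ retains exactly the terms
with $m\in L^*$. The sum over $p$ then gives $S_I^v(gq^m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Put $E_g=\sum_Ia_{I,g}E_{I,g}$, so that $E_a=\sum_gE_g$. Replacing $p$ by
$p+l$ in the definition shows that
\[ E_g(z+\tau l)=g(l)E_g(z)\qquad(l\in L). \]

Assume (i), say $E_a=\lambda$. Then $\sum_gg(l)E_g(z)=\lambda$ for all
$l\in L$. Distinct characters are linearly independent, and the trivial
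character does not occur in a weight system. Hence every $E_g$ is zero.

We examine $E_{I,g}(sz)$ as $s\to0$, for generic $z\in L_\R$. The $i$-th
factor of the term $(p,p')$ has a pole at $s=0$ only if $\pair{u_i^I}p$ and
$\pair{u_i^I}{p'}$ are integers. So a pole of order $n$ occurs only when $p$
and $p'$ represent zero in $H_I$. Taking $p=p'=0$ for this term, we get
\[
 \lim_{s\to0}(2\pi\img s)^nE_g(sz)
 =\sum_I\frac{a_{I,g}}{|H_I|\prod_{i\in I}\pair{u_i^I}z}.
\]
This proves (iii).

Condition (iii) implies (iv) by Lemma \ref{lemm:residue}. The two forms of
(iv) are equivalent by Lemma \ref{lemm:flip}.

Assume (iv), and let $\tau$ be admissible. By Lemma \ref{lemm:flip} the
rational function $\sum_Ia_{I,g}S_I^v$ is zero. Each of its terms is regular
at $gq^m$, by admissibility. Lemma \ref{lemm:fourier} now shows that $E_g$
vanishes on an open set, hence identically. This proves (ii), which
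implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:relative}]
Let $W$ be a hyperplane not containing $l$. Then
\[
 \partial_Wc_g=\sum_J\Bigl(\sum_{I\supset J,\ g_I=g}\pm w(I)\Bigr)[C(J)],
\]
where $J$ runs over the walls whose cones span $W$, and the sign records the
side of $W$ on which $C(I)$ lies. By hypothesis each inner sum is empty or
runs over all $I\supset J$. In the latter case it is zero by completeness.
So $c_g$ is invariant under $\R l$, hence degenerate, and Theorem
\ref{theo:main} applies.
\end{proof}

\begin{lemm}\label{lemm:rotation}
Consider a finite family of simplicial cones $C(I)$ spanning $L_\R$, and a
character $g$ taking the value $\zeta\neq1$ on all their edge vectors.
Suppose that $\sum a_I[C(I)]$ is degenerate, and let $v$ be generic. Then the
measure $\nu$ which has a mass $a_I$ at $g(p)$ for each $I$ and each
$p\in\Pi_I^v$ is invariant under multiplication by $\zeta$.
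\end{lemm}

\begin{proof}
Let $k$ be an integer with $\zeta^k\neq1$. Evaluating the identity
$\sum a_IS_I^v=0$ of Lemma \ref{lemm:flip} at $g^k$ gives
$\int t^k\,d\nu(t)=0$. Thus $(1-\zeta^k)\int t^kd\nu(t)=0$ for all integers
$k$. In other words $\nu$ and its translate by $\zeta$ have the same moments.
Both have finite support, so they are equal by the Vandermonde determinant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ages}]
Rigidity implies the invariance of $\nu_g^v$ by Theorem \ref{theo:main} and
Lemma \ref{lemm:rotation}.

Conversely, invariance implies that the first moment of $\nu_g^v$ is zero.
Let $\Pi_I$ be the set of $p\in L$ with $0\leq\pair{u_i^I}p<1$ for all
$i\in I$. One gets $\Pi_I^v$ from $\Pi_I$ by adding to $p$ those $v_i$ for
which $\pair{u_i^I}p=0$ and $\pair{u_i^I}v<0$. As a function of $v$, the
first moment is therefore the chain
\[
 \sum_{I:\,g_I=g}w(I)\sum_{p\in\Pi_I}g(p)
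 \prod_{i:\,\pair{u_i^I}p=0}\bigl(\zeta+(1-\zeta)[u_i^I>0]\bigr).
\]
Only $p=0$ gives a product of $n$ factors. So this chain equals
$(1-\zeta)^nc_g$ plus a degenerate chain. Since it is zero, $c_g$ is
degenerate.

Finally, the characters belonging to $k\sigma$ are the $g_I^k$. The chain
attached to $h\in G$ at the parameter $k\sigma$ is thus $\sum_{g^k=h}c_g$,
which is degenerate if all the $c_g$ are.
\end{proof}

For the rest of this section $\Delta$ is an ordinary complete simplicial
fan. A chain on a subspace $U\subset L_\R$ will be called \emph{adapted} to
$g$ if it is a linear combination of chains $[C(K)]$, where each $C(K)$ is a
cone of $\Delta$ spanning $U$ such that $\ee(\sigma\psi)=g$ on $C(K)\cap L$.
The chain $c_g$ is adapted to $g$, and jumps of adapted chains are adapted.

\begin{lemm}\label{lemm:descent}
Start from a non-zero degenerate chain adapted to $g$, and take non-zero
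jumps as long as possible. The last chain obtained is a non-zero constant on
a $\sigma$-linear subspace.
\end{lemm}

\begin{proof}
The last chain has no non-zero jump, so it is a non-zero constant on some
subspace $V$. It is degenerate, so $V\neq0$. It is adapted, so $V$ is covered
by cones of $\Delta$ which span $V$ and on whose lattice points
$\ee(\sigma\psi)=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:linear}]
All the $c_g$ are degenerate. Apply Lemma \ref{lemm:descent} to a non-zero
$c_g$, and to a non-zero $\partial_Wc_g$ for each critical hyperplane $W$.
Under the additional hypothesis no hyperplane contains a $\sigma$-linear
subspace, so none is critical. The converse is a case of Theorem
\ref{theo:relative}.
\end{proof}

Two more lemmas are needed for Theorem \ref{theo:converse}. We shall use the
following simple facts. A complete simplicial fan of dimension $m$ has at
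least $m+1$ maximal cones, namely any one of them and its $m$ neighbours.
Every maximal cone $C(I)$ has an integral age, because $\Pi_I^v$ meets
$L_{I,\V}$. The age $0$ occurs for $I$ exactly when $v\in C(I)$, the age
$\dim C(I)$ occurs exactly when $-v\in C(I)$, and in either case it occurs
once.

\begin{lemm}\label{lemm:dimension}
Let $V$ be a $\sigma$-linear subspace of dimension $m$. Then $\sigma$ is
rational. If $\sigma>0$, then $(m+1)\sigma\geq1$. In case of equality $V$
contains exactly $m+1$ edge vectors, their sum is zero, and any $m$ of them
form a basis of $V\cap L$.
\end{lemm}

\begin{proof}
The cones in $V$ form a complete fan in the lattice $V\cap L$. Its chain is
the constant $1$, which is degenerate. By Lemma \ref{lemm:rotation} the
multiset of the numbers $\ee(\sigma f)$, where $f$ runs over the ages of this
fan, is invariant under multiplication by $\zeta$. It is finite and
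non-empty, so $\zeta$ is a root of unity.

The ages lie in $[0,m]$, and $0$ occurs once. Hence some age $f$ has
$\ee(\sigma f)=\zeta^{-1}$. If $\sigma>0$, then $\sigma(f+1)$ is a positive
integer, and $(m+1)\sigma\geq1$.

Let $\sigma=1/(m+1)$. The multiset of ages is then invariant under addition
of $1$ modulo $m+1$. No age lies in the interval $(m,m+1)$, so all ages are
integers, and each of $0,\dots,m$ occurs once. The number of ages is the sum
of the orders $|H_I|$, taken in $V\cap L$. So there are exactly $m+1$ maximal
cones, and all are unimodular. Each edge lies in at least $m$ of them, so
there are at most $m+1$ edges. By completeness there are exactly $m+1$, and
their vectors satisfy a relation with positive coefficients. Any $m$ of them
form a lattice basis, so these coefficients are equal.
\end{proof}

\begin{lemm}\label{lemm:half}
Let $\sigma=1/(m+1)$ with $m\geq1$. Let $H$ be a closed half-space of a
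subspace $U$ of dimension $m+1$. Suppose that $H$ is a union of cones of
$\Delta$, and that $\ee(\sigma\psi)$ agrees with a character on $H\cap L$.
Then exactly one edge of $\Delta$ meets the relative interior of $H$.
\end{lemm}

\begin{proof}
The chain $[H]$ on $U$ is degenerate. Apply Lemma \ref{lemm:rotation} in the
lattice $U\cap L$ to the maximal cones of $H$, with a generic $v$ in the
interior of $H$. The ages lie in $[0,m+1]$. The age $0$ occurs once, and
$m+1$ does not occur because $-v\notin H$. By invariance each of
$0,\dots,m$ occurs once. So $H$ has at most $m+1$ maximal cones.

The cones of $H$ around an interior edge project to a complete fan of
dimension $m$. Such an edge therefore lies in at least $m+1$ maximal cones,
that is, in all of them. But a maximal cone with a facet on the boundary of
$H$ has exactly one interior edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:converse}]
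Clearly (iii) implies (ii), and (ii) implies (i) by Theorem
\ref{theo:relative}. Assume (i). If no hyperplane is critical, then $L_\R$ is
$\sigma$-linear and (iii) holds. So we assume that a critical hyperplane
exists. By Lemma \ref{lemm:dimension} every $\sigma$-linear subspace has
dimension at least $1/\sigma-1\geq n/2$.

Suppose first that any two $\sigma$-linear subspaces meet non-trivially.
Then one of least dimension is contained in all the others. By Theorem
\ref{theo:linear} it lies in all critical hyperplanes, which is (iii).

It remains to treat the case of $\sigma$-linear subspaces $V_1,V_2$ with
$V_1\cap V_2=0$. Then $n=2m$, $\dim V_1=\dim V_2=m$ and $\sigma=1/(m+1)$.

\smallskip\noindent
Step 1. Let $\F$ be the set of $\sigma$-linear subspaces other than $L_\R$.
If $V\in\F$ meets $V_i$ non-trivially, the intersection has dimension at
least $m$, so $V\supset V_i$. This cannot happen for both $i$, and hence
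$\dim V=m$. It follows that distinct members of $\F$ are complementary.
Thus each critical hyperplane $W$ contains exactly one member $V(W)$ of $\F$.

If $\partial_{W'}\partial_Wc_g\neq0$ for a hyperplane $W'$ of $W$, then $W'$
contains a member of $\F$ by Lemma \ref{lemm:descent}. That member must be
$V(W)$. Therefore
\begin{equation}\label{eq:invariant}
 \partial_Wc_g\ \text{ is invariant under }V(W)\text{ for every }g .
\end{equation}

\smallskip\noindent
Step 2. We prove the following.

\begin{claim}
$\F=\{V_1,V_2\}$.
\end{claim}

Let $m=1$, so that $n=2$ and $\zeta=-1$. The measure $\sum_g\nu_g^v$ is
invariant under $-1$ by Theorem \ref{theo:ages}. The ages $0$ and $2$ occur
once each, so the age $1$ occurs twice. Hence $\Delta$ has at most four
maximal cones, and at most four edges. At most two lines are then unions of
cones.

Let $m\geq2$. Choose $W$ and $g$ with $\partial_Wc_g\neq0$, and apply Lemma
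\ref{lemm:descent} to this chain. The process ends on $V=V(W)$. Since
$\dim W>m$, it passes through a non-zero chain on a subspace $U$ of dimension
$m+1$, with $V\subset U\subset W$. This chain is adapted to $g$, and it is
$V$-invariant by \eqref{eq:invariant}. So it is a non-zero constant on a
half-space $H\subset U$ bounded by $V$. As $V$ is a union of cones, every
cone of $\Delta$ spanning $U$ lies on one side of $V$. Consequently $H$ is a
union of cones of $\Delta$, and $\ee(\sigma\psi)=g$ on $H\cap L$.

Each $V'\in\F$ other than $V$ is complementary to $V$, so $V'\cap H$ is a
half-line meeting the interior of $H$. It is a union of cones, hence an edge
of $\Delta$. Different $V'$ give different edges. By Lemma \ref{lemm:half}
there is at most one such $V'$, and the Claim follows.

\smallskip\noindent
Step 3. Now $L_\R=V_1\oplus V_2$, and each critical hyperplane contains $V_1$
or $V_2$. The chambers of the critical hyperplanes are therefore products
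$A\times B$, with $A\subset V_1$ and $B\subset V_2$. Each $c_g$ is constant
on each chamber, with value $0$ or $1$. Exactly one $g$ has the value $1$
there. The difference
\begin{equation}\label{eq:rectangle}
 c_g(A\times B)-c_g(A\times B')
\end{equation}
does not depend on $A$. For adjacent $B$ and $B'$ this follows from
\eqref{eq:invariant}, and in general it follows by adding along a sequence
of adjacent chambers.

If no critical hyperplane contains $V_1$, then all contain $V_2$, and (iii)
holds. Otherwise \eqref{eq:rectangle} equals $1$ for some $B$, $B'$ and
$g=g_0$. Then $c_{g_0}(A\times B)=1$ for all $A$. So $c_g(A\times B)$ is
independent of $A$ for every $g$. By \eqref{eq:rectangle} the same is true
with any other chamber in place of $B$. Thus every $c_g$ is $V_1$-invariant,
and all critical hyperplanes contain $V_1$.
\end{proof}

\section{Applications}

Let $X$ be a complete $\Q$-factorial toric variety of dimension $n$ with fan
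$\Delta$. We take the $v_i$ primitive and write $\hatvar(X)$ for the genus.
A wall $J$ corresponds to an invariant curve $C_J$, and $d_J=-K_X\cdot C_J$.
The circle in $T$ defined by $l\in L$ fixes $C_J$ pointwise exactly when $l$
is in the span of $C(J)$. For these facts see \cite{Ful}.

\begin{coro}
Let $X$ be Gorenstein, and let $\sigma=k/N$ with $k$ prime to $N>1$. If some
circle in $T$ fixes pointwise all invariant curves $C$ with
$K_X\cdot C\not\equiv0\bmod N$, then $\hatvar(X)$ vanishes at $\sigma$. If
$n\leq2N-2$, this condition is also necessary for rigidity at $\sigma$.
\end{coro}

\begin{proof}
All $u^I$ lie in $L^*$, so $g_I=g_{I'}$ if and only if
$u^I\equiv u^{I'}\bmod NL^*$. By Theorem \ref{theo:main} we may therefore
take $k=1$. Now apply Theorems \ref{theo:relative} and \ref{theo:converse}.
The critical hyperplanes are rational, so a common vector can be chosen
in $L$.
\end{proof}

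\begin{prop}
If $\hatvar(X)$ is rigid at $\sigma\notin\Z$, then $\sigma$ is rational and
$|\sigma|\geq1/(n+1)$. It is rigid at $\sigma=1/(n+1)$ if and only if
$X\cong\Proj^n$.
\end{prop}

\begin{proof}
By Theorem \ref{theo:ages} rigidity at $\sigma$ is equivalent to rigidity at
$-\sigma$. A $\sigma$-linear subspace exists by Theorem \ref{theo:linear}.
Lemma \ref{lemm:dimension} gives the rationality and the bound. For
$\sigma=1/(n+1)$ it shows that this subspace is $L_\R$ and that $\Delta$ is
the fan of $\Proj^n$. Conversely, $d_J=n+1$ for all walls of $\Proj^n$.
\end{proof}

For the next case we use Hattori's classification
\cite[Corollary 5.9]{Hat1}; for projective $X$ see also \cite{Fuj}. It states
that, if $K_X$ is linearly equivalent to $nD$ for a $T$-Cartier divisor $D$,
then $X$ is a toric $\Proj^{n-1}$-bundle over $\Proj^1$ or the weighted
projective space $\Proj^n(2,\dots,2,1,1)$. Only bundles satisfying a
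congruence condition arise there. In the following result all bundles occur,
and $X$ is not assumed to be Gorenstein.

\begin{prop}
Let $n\geq2$. Then $\hatvar(X)$ is rigid at $\sigma=1/n$ if and only if $X$
is a toric $\Proj^{n-1}$-bundle over $\Proj^1$ or
$X\cong\Proj^n(2,\dots,2,1,1)$.
\end{prop}

\begin{proof}
For a bundle, the invariant curves in the fibres have $d_J=n$. The other
walls all span the hyperplane carrying the fan of the fibre. For the weighted
projective space we have $-K_X=\mathcal O(2n)$ with $\mathcal O(2)$ Cartier,
so $n$ divides every $d_J$. In both cases Theorem \ref{theo:relative} applies.

Conversely, assume rigidity. We first note that
\begin{equation}\label{eq:smooth}
 H_I=0\ \text{ if }u_j^I\in L^*\text{ for all }j\in I
 \text{ with at most one exception }i .
\end{equation}
Indeed, for $p\in L$ the vector $p-\sum_{j\neq i}\pair{u_j^I}pv_j$ lies in
$\R v_i\cap L=\Z v_i$.

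Since $1/n\leq2/(n+2)$, Theorem \ref{theo:converse} gives a $\sigma$-linear
subspace $V$ lying in all critical hyperplanes. By Lemma
\ref{lemm:dimension}, $\dim V\geq n-1$.

\smallskip\noindent
Case 1. $\dim V=n-1$. By Lemma \ref{lemm:dimension} the edge vectors in $V$
are $v_1,\dots,v_n$, with sum zero. No hyperplane other than $V$ is critical,
so $g_I$ is constant on each side of $V$. By Lemma \ref{lemm:half} there is
exactly one further edge on each side.

Let $I\in\sigmn$ and $j\in I\cap\{1,\dots,n\}$. Let $I'$ be the maximal
simplex on the same side which omits $j$. Then $\pair{u^{I'}}{v_j}=-(n-1)$,
and hence $u^I-u^{I'}=nu_j^I$. The equality $g_I=g_{I'}$ gives
$u_j^I\in L^*$. By \eqref{eq:smooth} the fan is non-singular. It is thus the
fan of a $\Proj^{n-1}$-bundle over $\Proj^1$.

\smallskip\noindent
Case 2. $V=L_\R$. Let $u$ be one of the forms $u^I$. Then $u^I-u\in nL^*$
for all $I$, and in particular $\pair u{v_i}\in1+n\Z$ for all $i$. So the
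lattice $L'=\{p\in L\mid\pair up\in\Z\}$ contains all the $v_i$, and they are
primitive in it. Let $X'$ be the toric variety of $\Delta$ with respect to
$L'$. The forms $(u^I-u)/n$ define a $T$-Cartier divisor on $X'$ whose $n$-th
multiple is linearly equivalent to $\pm K_{X'}$. So Hattori's classification
applies to $X'$.

If $X'$ is a bundle, then $\Delta$ has the shape found in Case 1. The
computation made there shows that all $H_I$ are zero, so $L=L'$.

Otherwise the edge vectors satisfy $2(v_1+\dots+v_{n-1})+v_n+v_{n+1}=0$. Take
$I=\{1,\dots,n\}$ and $j<n$, and let $I'$ be the maximal simplex omitting
$j$. Again $\pair{u^{I'}}{v_j}=-(n-1)$, so $u^I-u^{I'}=nu_j^I$ and
$u_j^I\in L^*$. By \eqref{eq:smooth} we get $H_I=0$, and $L=L'$. In both
cases $X=X'$.
\end{proof}

\end{document}
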